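\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{{{}^{\N}\N}}
\newcommand{\PN}{P(\N)}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\w}{\omega}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Ogp}{\binom{\Omega}{\Omega^{gp}}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}
\newcommand{\bs}{\bar s}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\title[The Reznichenko property]{The Reznichenko property and open $\omega$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsaban proved that $\fb$ is the least cardinality of a set of reals $X$
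for which $C_p(X)$ fails to have the Reznichenko property. His proof rests
on the fact that this property makes countable \emph{clopen} $\w$-covers
of $X$ $\w$-groupable. Sakai asked whether the same is true for
\emph{open} covers. We show that this is independent of ZFC. The filter
dichotomy implies a positive answer for all Tychonoff spaces and their
finite powers, and the Continuum Hypothesis implies that some set of
reals is a counterexample. We also prove, in ZFC, that $\fb$ is the least
cardinality of a set of reals $X$ such that $C_p(X)$ has the Reznichenko
property and $C_p(X)\times C_p(\NN)$ does not.
\end{abstract}

\maketitle

\section{Introduction}

A space $Y$ has the \emph{Reznichenko} (or \emph{weak Fr\'echet-Urysohn})
property \cite{MaTi} if, whenever $A\sbst Y$ and $y\in\overline A\sm A$,
there are pairwise disjoint finite sets $A_0,A_1,\ldots\sbst A$ such that
every neighborhood of $y$ meets almost all of them. Here and below,
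\emph{almost all} means all but finitely many. The property passes to
subspaces and implies countable tightness.

Let $X$ be a Tychonoff space, and let $C_p(X)$ be its space of continuous
real functions, with the pointwise topology. A family $\cU$ of proper
subsets of $X$ is an \emph{$\w$-cover} if every finite subset of $X$ lies
in a member of $\cU$. It is \emph{$\w$-groupable} if it splits into finite
pieces so that every finite subset of $X$ lies in a member of almost every
piece. We say that $X$ satisfies $\Ogp$ if every open $\w$-cover of $X$
contains an $\w$-groupable one.

Ko\v{c}inac and Scheepers \cite{coc7} showed that $C_p(X)$ has the
Reznichenko property if all finite powers of $X$ have the Hurewicz
property. Sakai \cite{Sakai03} characterized the Reznichenko property of
$C_p(X)$ by restricting $\Ogp$ to those covers that can be shrunk to
closed $\w$-covers. In particular, $\Ogp$ implies that $C_p(X)$ has the
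Reznichenko property. He later proved that $C_p(X)$ has this property for
all analytic sets of reals $X$ \cite{Sakai06}.

Let $\fb$ be the least size of a subset of the Baire space $\NN$ that is
unbounded with respect to eventual dominance. Confirming a conjecture from
\cite{FunRez}, Tsaban \cite{Ts} proved that $\fb$ is the least cardinality
of a set of reals $X$ such that $C_p(X)$ is not Reznichenko. He deduced
this from the theorem that, when $C_p(X)$ is Reznichenko, no continuous
image of $X$ generates a non-feeble filter. This conclusion is the
\emph{clopen} version of $\Ogp$. Simon and Tsaban \cite{SiTs} proved the
converse for zero-dimensional sets of reals. The remaining question,
recorded in both papers, is whether the conclusion holds for all open
covers.

\begin{prob}[{Sakai \cite[Question 4]{Sakai03}}]\label{sakai}
Assume that $C_p(X)$ has the Reznichenko property. Must $X$ satisfy $\Ogp$?
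\end{prob}

The \emph{filter dichotomy} states that every nonprincipal filter on $\N$
is mapped, by some finite-to-one function, either to the cofinite filter
or to an ultrafilter. It follows from $\mathfrak u<\mathfrak g$, and is
consistent relative to ZFC \cite{BlLa, Blass}.

\begin{thm}\label{main}
The answer to Problem \ref{sakai} is independent of ZFC.
\begin{enumerate}
\item Assume the filter dichotomy. If $X$ is Tychonoff and $C_p(X)$ has
the Reznichenko property, then all finite powers of $X$ satisfy $\Ogp$.
\item Assume the Continuum Hypothesis. There is a subset $X$ of the Cantor
set such that $C_p(X)$ has the Reznichenko property and $X$ does not
satisfy $\Ogp$.
\end{enumerate}
\end{thm}

The closest result of this kind is due to Peng \cite{Peng}, who used the
Continuum Hypothesis to separate the open and clopen versions of another
property, $\mathsf S_1(\Gamma,\Gamma)$. For earlier uses of
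$\mathfrak u<\mathfrak g$ to identify covering properties, see Zdomskyy
\cite{Zd}.

The two parts of Theorem \ref{main} are proved in Sections \ref{pos} and
\ref{neg}. In Section \ref{cons} we show that the answer is positive in
ZFC if the Reznichenko property is assumed for all finite powers of $X$,
and we prove a product version of Tsaban's theorem on $\fb$.

\section{A positive answer from the filter dichotomy}\label{pos}

Spaces are Tychonoff, and $\N=\{0,1,\dots\}$. The letters $f,g,h$ denote
strictly increasing elements of $\NN$ with positive values. We identify
$\PN$ with the Cantor space.

A family of subsets of $\N$ is \emph{feeble} if there is $g$ such that
each of its members meets $[a,g(a)]$ for almost all $a$. Equivalently,
there are pairwise disjoint finite sets $I_0,I_1,\dots$ such that each
member meets almost all $I_j$. For filters this is the usual notion. A
union of fewer than $\fb$ feeble families is feeble, and the images of the
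members of a feeble family under a finite-to-one function form a feeble
family. An ultrafilter is not feeble.

Given sets $V_0,V_1,\dots$ and a space $Y$, the \emph{trace} of a nonempty
finite set $F\sbst Y$ is $\{n: F\sbst V_n\}$. We call $(V_n)$ an
\emph{$\w$-sequence on $Y$} if all traces are infinite, and \emph{feeble
on $Y$} if the traces form a feeble family. An injectively enumerated
$\w$-cover is an $\w$-sequence, and it contains an $\w$-groupable cover
exactly when it is feeble.

The first lemma is essentially the easy direction of Sakai's
characterization.

\begin{lem}\label{basic}
Assume that $C_p(X)$ is Reznichenko, $\theta_n\colon X\to[0,1]$ are
continuous, and $(\{\theta_n=1\})$ is an $\w$-sequence on $X$. Then
$(\{\theta_n>0\})$ is feeble on $X$.
\end{lem}
\begin{proof}
Choose positive reals $\epsilon_n\to0$ so that the functions
$1-\theta_n+\epsilon_n$ are distinct. The zero function is in the closure
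of the set of these functions, and is not one of them. Apply the
Reznichenko property, and note that $1-\theta_n(x)+\epsilon_n<1$ implies
$\theta_n(x)>0$.
\end{proof}

We need a version for closed subsets of powers of $X$. Passing from $X^r$
to $X$ by means of neighborhoods of finite sets is standard. Compactness
allows us to do this in a finite-to-one way.

\begin{lem}\label{net}
Let $K$ be a compact metric space, and let $X\sbst K$ be such that
$C_p(X)$ is Reznichenko. Let $C\sbst K^r$ be closed, and for each $m$ let
$D_m,D_m'$ be disjoint closed subsets of $K^r$. If $(D'_m)$ is an
$\w$-sequence on $C\cap X^r$, then $(K^r\sm D_m)$ is feeble on
$C\cap X^r$.
\end{lem}
\begin{proof}
Use the maximum metric on $K^r$, with the distance to the empty set being
infinite. Choose positive reals $\delta_m\to0$ with
$d(D_m,D'_m)>3\delta_m$, and finite $\delta_m$-nets $N_m\sbst K$. Let $J$
be the set of pairs $(m,N)$ with $\emptyset\ne N\sbst N_m$ and
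$d(N^r,C\cap D_m)\ge2\delta_m$. For $(m,N)\in J$, take a continuous
$\theta_{m,N}\colon X\to[0,1]$ that equals $1$ where
$d(x,N)\le\delta_m$ and $0$ where $d(x,N)\ge2\delta_m$.

Let $F\sbst X$ be finite and nonempty. For infinitely many $m$ we have
both $F^r\cap C\sbst D_m'$ and $d(F^r\sm C,C)>3\delta_m$, and hence
$d(F^r,C\cap D_m)>3\delta_m$. For such $m$, form $N$ by choosing a nearest
point of $N_m$ for each point of $F$. Then $(m,N)\in J$ and
$\theta_{m,N}=1$ on $F$.

By Lemma \ref{basic}, the sequence $(\{\theta_{m,N}>0\})$, indexed by the
countable set $J$, is feeble. If $\theta_{m,N}>0$ on $F$, then
$F^r\cap C\cap D_m=\emptyset$. The map $(m,N)\mapsto m$ is finite-to-one,
and every finite subset of $X^r$ lies in some $F^r$. The assertion
follows.
\end{proof}

For the rest of this section, $K$ is the Hilbert cube $[0,1]^\N$.

\begin{lem}\label{reduce}
Assume that $C_p(X)$ is Reznichenko, and let $\cU$ be an open $\w$-cover
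of $X^k$. There are distinct $U_0,U_1,\ldots\in\cU$ and continuous maps
$\pi\colon X\to K$ and $u_n\colon K^k\to[0,1]$ such that the sets
$$W_n=\{(x_1,\dots,x_k): u_n(\pi(x_1),\dots,\pi(x_k))>0\}$$
form an $\w$-sequence on $X^k$, and $W_n\sbst U_n$ for all $n$.
\end{lem}
\begin{proof}
Let $A$ be the set of continuous $\theta\colon X\to[0,1]$ such that
$\{\theta>0\}^k$ lies in a member of $\cU$. For each finite $F\sbst X$,
the set $F^k$ lies in a member of $\cU$, so some $\theta\in A$ equals $1$
on $F$. By countable tightness, the constant function $1$ is in the
closure of a countable set $\{\theta_j:j\in\N\}\sbst A$.

Choose $U(j)\in\cU$ containing $\{\theta_j>0\}^k$. These sets form an
$\w$-cover; enumerate it injectively as $U_0,U_1,\dots$. Put
$\pi(x)=(\theta_j(x))_j$ and
$$u_n(z_1,\dots,z_k)=\sum_{\{j\,:\,U(j)=U_n\}}2^{-j-1}\min_{i\le k}z_i(j).$$
Then $W_n\sbst U_n\neq X^k$, and every finite subset of $X^k$ lies in some
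$W_n$. Hence it lies in infinitely many of them.
\end{proof}

Fix $X$, $\cU$ and the objects provided by Lemma \ref{reduce}. If $(W_n)$
is feeble, then $\cU$ contains an $\w$-groupable cover. Since
$C_p(\pi[X])$ embeds in $C_p(X)$, in studying the traces of $(W_n)$ we may
replace $X$ by $\pi[X]$. So assume that $X\sbst K$.

View $\bx\in K^{kl}$ as a list of $l$ points of $K^k$, and let $u_n(\bx)$
be the minimum of $u_n$ on these points. The traces of $(W_n)$ are the
sets
$$\sigma(\bx)=\{n:u_n(\bx)>0\}\qquad(l\ge1,\ \bx\in X^{kl}).$$
Let $\cF$ be the filter generated by them and by the cofinite sets.

\begin{lem}\label{small}
Assume that $\cF$ is not feeble. For each sequence $(\epsilon_n)$ of
positive reals, there are $l$ and $\bx\in X^{kl}$ such that
$u_n(\bx)<\epsilon_n$ for almost all $n$.
\end{lem}
\begin{proof}
Otherwise, Lemma \ref{net} applies to $C=K^k$, $D_n=\{u_n=0\}$ and
$D'_n=\{u_n\ge\epsilon_n\}$, and shows that $(W_n)$ is feeble.
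\end{proof}

The next theorem needs no additional axiom. For a finite-to-one
$\varphi\colon\N\to\N$, let
$\varphi(\cF)=\{A:\varphi^{-1}[A]\in\cF\}$.

\begin{thm}\label{noultra}
There is no finite-to-one $\varphi$ such that $\varphi(\cF)$ is an
ultrafilter.
\end{thm}
\begin{proof}
Assume that $\varphi(\cF)$ is an ultrafilter. Then $\cF$ is not feeble.
For $\bx\in K^{kl}$, define $c_0(\bx)=0$ and
$$c_m(\bx)=\max_{n<m}\bigl(c_n(\bx)+\min\{1,m\,u_n(\bx)\}\bigr)\qquad(m\ge1).$$
These functions are continuous, and $c_m\le c_{m+1}\le c_m+1$. If
$u_n(\bx)>0$, then $c_m(\bx)\ge c_n(\bx)+1$ for large $m$. Thus
$c_m(\bx)\to\infty$ for $\bx\in X^{kl}$. Induction on $m$ gives
\begin{equation}\label{slow}
c_m(\bx)\le c_a(\bx)+1+b\sum_{a\le n<m}u_n(\bx)\qquad(a\le m\le b).
\end{equation}

For $i<6$, consider the disjoint closed subsets
$$\Gamma_i=[i,i+1]+6\Z,\qquad \Delta_i=[i+2,i+5]+6\Z$$
of the real line. For $l,l'\ge1$, $p\in\N$ and $i<6$, let
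$C=C(l,l',p,i)$ be the closed set of all
$(\bx,\by)\in K^{kl}\times K^{kl'}$ such that
$$u_n(\by)=0\ \text{ or }\ c_{\varphi(n)}(\bx)\in\Gamma_i
\qquad\text{for all }n\ge p.$$
Put $D'_m=\{(\bx,\by):c_m(\bx)\in\Gamma_i\}$ and
$D_m=\{(\bx,\by):c_m(\bx)\in\Delta_i\}$. Finitely many traces have
infinite intersection, and $\varphi$ is finite-to-one. Hence $(D'_m)$ is
an $\w$-sequence on $C\cap X^{kl+kl'}$, and Lemma \ref{net} applies.

There are only countably many choices of $l,l',p,i$. So a single $g$ has
the following property for all of them:
\begin{quote}
$(*)$ If $(\bx,\by)\in C(l,l',p,i)\cap X^{kl+kl'}$, then for almost all
$a$ there is $m\in[a,g(a)]$ with $c_m(\bx)\notin\Delta_i$.
\end{quote}

By Lemma \ref{small}, there is $\bx\in X^{kl}$, for some $l$, with
$u_n(\bx)<2^{-n-1}/g(n)$ for almost all $n$. By \eqref{slow},
$c_{g(a)}(\bx)\le c_a(\bx)+2$ for almost all $a$. Choose $i<6$ such that
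$A=\{m:c_m(\bx)\in\Gamma_i\}$ belongs to the ultrafilter $\varphi(\cF)$.
Then $\varphi^{-1}[A]$ contains almost all elements of some trace
$\sigma(\by)$, so $(\bx,\by)\in C(l,l',p,i)$ for suitable $l'$ and $p$.

The sequence $c_m(\bx)$ tends to infinity in steps of size at most $1$.
Thus $c_a(\bx)\in[i+2,i+3]+6\Z$ for infinitely many $a$. For all large
such $a$, we have $c_m(\bx)\in\Delta_i$ throughout $[a,g(a)]$. This
contradicts $(*)$.
\end{proof}

Under the filter dichotomy, Theorem \ref{noultra} implies that $\cF$ is
feeble. Hence $\cU$ contains an $\w$-groupable cover, which proves
Theorem \ref{main}(1).

\section{A negative answer from the Continuum Hypothesis}\label{neg}

For a map $\Psi$ into $\PN$ and a finite set or tuple $F$ of points in its
domain, let $\Psi(F)$ be the intersection of the values at these points,
with $\Psi(\emptyset)=\N$. Call $\Psi$ \emph{centered} if all sets
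$\Psi(F)$ are infinite. In our terminology, the known characterization
reads as follows.

\begin{thm}[{Tsaban \cite{Ts}; Simon--Tsaban \cite[Theorem 19]{SiTs}}]\label{clopen}
Let $X$ be separable, metrizable and zero-dimensional. Then $C_p(X)$ is
Reznichenko if, and only if, for each continuous centered
$\Psi\colon X\to\PN$, the sets $\Psi(F)$, for finite $F\sbst X$, form a
feeble family.
\end{thm}

Fix $\lambda\colon\N\to\N$ with every fiber infinite. We call $\lambda[x]$
the set of \emph{labels} of $x\sbst\N$. The open cover in our example will
come from the sets
$$O_n=\{x\in\PN: n\in\lambda[x]\}.$$
For $\bx=(x_1,\dots,x_k)\in\PN^k$, write
$$L(\bx)=\bigcap_i\lambda[x_i],\qquad \bigcup\bx=\bigcup_i x_i,\qquad
\bx\cap I=(x_1\cap I,\dots,x_k\cap I).$$

We will construct $X\sbst\PN$ so that the sets $L(\bx)$ are infinite but
do not form a feeble family. Whenever a continuous map threatens to give
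a non-feeble family, we will add points to $X$ on which the map is
undefined or not centered. The following notion is the invariant that
keeps these two tasks compatible.

A \emph{$k$-test} is a sequence $E=(E_t)_{t\in\N}$ of continuous maps
$E_t\colon\PN^k\to\PN$ such that:
\begin{itemize}
\item all values $E_t(\bx)$ are finite sets;
\item for each $n$, there are only finitely many $t$ such that $n$ belongs
to some value of $E_t$.
\end{itemize}
A number $t$ is \emph{$E$-safe for $\bx$} if $E_t(\bx)\sbst L(\bx)$. The
tuple $\bx$ \emph{passes} $E$ if infinitely many $t$ are $E$-safe for it.
For example, $\bx$ passes the test $E_t(\bx)=\{t\}$ exactly when $L(\bx)$
is infinite. If $L(\bx)$ is cofinite, then for every test $E$, almost all
$t$ are $E$-safe for $\bx$.

\begin{lem}\label{tests}\mbox{}
\begin{enumerate}
\item For $k$-tests $E^0,E^1,\dots$, there is a $k$-test $E$ such that
every tuple passing $E$ passes all $E^j$.
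\item For each $(k+l)$-test $E$, there is a $k$-test $E^*$ with the
following property. If $t$, and all elements of $\bigcup\by$ above $t$,
are $E^*$-safe for $\bx$, then $E_t(\bx,\by)\sbst L(\bx)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $E_t(\bx)=\bigcup_{j\le t}(E^j_t(\bx)\sm[0,j))$. This is a test.
For fixed $j$ and almost all $t$, we have $E^j_t(\bx)\sbst E_t(\bx)$ for
all $\bx$.

(2) By compactness, for each $n$ there is $\ell(n)$ such that the
statement ``$n\in E_t(\bz)$'' is false for $t>\ell(n)$, and depends only
on $\bz\cap[0,\ell(n)]$ for $t\le\ell(n)$. Let $E^*_u(\bx)$ consist of
those $n$ with $u\le\ell(n)$ for which $n\in E_t(\bx,\bs)$ for some
$t\le u$ and some $l$-tuple $\bs$ of subsets of $[0,u]$. This defines a
test.

Let $n\in E_t(\bx,\by)$, and let $u$ be the largest element of
$\{t\}\cup(\bigcup\by\cap[0,\ell(n)])$. Then $t\le u\le\ell(n)$ and
$\by\cap[0,\ell(n)]=\by\cap[0,u]$. Thus $n\in E^*_u(\bx)$, and by
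assumption $u$ is $E^*$-safe for $\bx$.
\end{proof}

Let $\Fin$ be the family of finite subsets of $\N$. For the next lemma,
fix $k$ and a set $\cS\sbst\Fin^k$. A $k$-tuple $\bx$ \emph{pauses on}
$[a,b]$ if
$$\bx\cap[0,a)\in\cS\quad\text{and}\quad\Bigl(\bigcup\bx\Bigr)\cap[a,b]=\emptyset.$$
A set $Z\sbst\PN^k$ is \emph{large} if, for each $k$-test $E$ and each
$g$, some $\bx\in Z$ passes $E$ and pauses on $[a,g(a)]$ for infinitely
many $a$. Countably many functions are eventually dominated by one. By
this and Lemma \ref{tests}(1), a countable union of sets that are not
large is not large.

\begin{lem}\label{alternate}
Let $C\sbst\PN^k$ be closed and large, let $E$ be a $2k$-test, and let $f$
be given. There are $\bx^0,\bx^1\in C$ and $a_0<a_1<\cdots$ such that
$(\bx^0,\bx^1)$ passes $E$, and $\bx^{j\bmod 2}$ pauses on
$[a_j,f(a_{j+1})]$ for each $j$.
\end{lem}
\begin{proof}
Apply Lemma \ref{tests}(2) to $E$, and to $E$ with its two groups of $k$
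variables interchanged. Let $D$ be the termwise union of the two resulting
$k$-tests. Then $t$ is $E$-safe for $(\bx^0,\bx^1)$ provided that, for
both $e=0$ and $e=1$, the number $t$ and all elements of $\bigcup\bx^e$
above $t$ are $D$-safe for $\bx^{1-e}$.

For a closed large set $Z$, numbers $a\le b$, and $\bs\in\cS$ with
$\bigcup\bs\sbst[0,a)$, put
$$Z(a,\bs,b)=\{\bx\in Z:\bx\cap[0,b]=\bs,\text{ and all }t\in[a,b]
\text{ are $D$-safe for }\bx\}.$$
This set decreases with $b$. It is $F_\sigma$: for each finite $F$, the
condition $\bigcup_{t\in[a,b]}D_t(\bx)=F$ is closed, and the condition
$F\sbst L(\bx)$ is open. So if it is large, it has a closed large subset.

\smallskip
\noindent\emph{Claim. For each $m$, there are $a>m$ and $\bs$ such that
$Z(a,\bs,b)$ is large for all $b\ge a$.}
\smallskip

Suppose not. For each $a$ there are only finitely many $\bs$, so there is
$g$ such that none of the sets $Z(a,\bs,g(a))$ with $a>m$ is large.
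Removing all of them from $Z$ leaves a large set $Z'$. Define
$$D'_t(\bx)=\bigcup_{u\in[a,g(a)]}D_u(\bx),$$
where $a$ is the least number above $\max\{t,m\}$ such that $\bx$ pauses
on $[a,g(a)]$. If there is no such $a$, put $D'_t(\bx)=\emptyset$.

The values of $D'_t$ are finite. Given $n$, choose $u_0$ such that $n$ is
in no value of $D_u$ for $u>u_0$. The set $\{\bx:n\in D'_t(\bx)\}$ is a
finite union of clopen sets, indexed by pairs $a\le u\le u_0$, and it is
empty for $t\ge u_0$. Thus $D'$ is a test.

Take $\bx\in Z'$ that passes $D'$ and pauses on $[a,g(a)]$ for infinitely
many $a$. Let $t$ be $D'$-safe for $\bx$, and let $a$ be as in the
definition of $D'_t(\bx)$. Then $\bx\in Z(a,\bx\cap[0,a),g(a))$, contrary
to $\bx\in Z'$. This proves the claim.

\smallskip
Put $Z_0=Z_1=C$, and apply the claim to $Z_0$ to get $a_0,\bs_0$. Given
$Z_j$, $Z_{j+1}$, $a_j$ and $\bs_j$, apply the claim to $Z_{j+1}$ to get
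$a_{j+1}>a_j$ and $\bs_{j+1}$. Then choose a closed large set
$$Z_{j+2}\sbst Z_j(a_j,\bs_j,f(a_{j+1})).$$
By compactness, there are $\bx^e\in\bigcap_jZ_{2j+e}$ for $e=0,1$. The
tuple $\bx^{j\bmod2}$ pauses on $I_j=[a_j,f(a_{j+1})]$, and all elements
of $I_j$ are $D$-safe for it.

The intervals $I_j$ cover $[a_0,\infty)$. So each element of
$\bigcup\bx^e$ above $a_0$ lies in some $I_j$ with $j\not\equiv e\pmod2$,
and is therefore $D$-safe for $\bx^{1-e}$. Each $a_{j+1}$ lies in
$I_j\cap I_{j+1}$, and is therefore $D$-safe for both tuples. Hence all
numbers $a_{j+1}$ are $E$-safe for $(\bx^0,\bx^1)$.
\end{proof}

The points of $X$ will be taken along a tower of block sequences. Towers
are used in a similar way in the Galvin--Miller construction of
$\gamma$-sets \cite{GM}, and the order on block sequences below is the
usual one from the study of Hindman's theorem.

A \emph{block sequence} is a sequence $B=(w_i)_{i\in\N}$ of nonempty
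finite sets, its \emph{blocks}, with $\max w_i<\min w_{i+1}$. A set $x$ is
\emph{generated by} $B$ if $x\sm[0,m]$ is a union of blocks of $B$ for
some $m$. The sets generated by $B$ form an $F_\sigma$ subset of $\PN$.
Write $B'\preceq B$ if almost all blocks of $B'$ are unions of blocks of
$B$. This relation is transitive, and if it holds, then every set
generated by $B'$ is generated by $B$.

Fix a sequence $(n_i)$ in which each natural number occurs infinitely
often. A block $w$ has \emph{type $i$} if
$$n_i\in\lambda[w]\sbst\{n_i\}\cup[i,\infty).$$
A block sequence is \emph{rich} if it has infinitely many blocks of each
type. The sequence of all singletons is rich, and so is every block
sequence whose $i$th block has type $i$ for all $i$.

Rich sequences $B_0\succeq B_1\succeq\cdots$ have a rich lower bound.
Indeed, take as its $i$th block a block of $B_i$ of type $i$ that lies
above the blocks already chosen and is a union of blocks of $B_j$ for
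each $j\le i$.

\begin{lem}\label{gaps}
Let $B$ be rich, let $E$ be a $1$-test, and let $g$ and $n$ be given.
There is a union $x$ of blocks of $B$ such that $x$ passes $E$,
$\lambda[x]\cap[0,n]=[0,n)$, and $\lambda[x]$ misses $[a,g(a)]$ for
infinitely many $a$.
\end{lem}
\begin{proof}
We construct nonempty finite unions of blocks $s_j$ and finite sets $N_j$
with $\lambda[s_j]\cap N_j=\emptyset$. Let $C_j$ be the compact set of all
$s_j\cup y$, where $y$ is a union of blocks that lie above $\max s_j$ and
have no label in $N_j$. Start with $N_0=\{n\}$ and with $s_0$ satisfying
$\lambda[s_0]\cap[0,n]=[0,n)$.

Given $s_j$ and $N_j$, choose $t_j\ge j$ such that all values of $E_{t_j}$
are disjoint from $N_j$. The map $E_{t_j}$ is continuous and has countable
range. By the Baire category theorem, there are $z\in C_j$ and $r$ such
that it has a constant value $F$ on
$$V=\{z'\in C_j:z'\cap[0,r]=z\cap[0,r]\}.$$
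We may assume that $r\ge\max s_j$ and that $r$ is the maximum of a block.
By richness, there is a nonempty finite union $v$ of blocks above $r$ with
$F\sbst\lambda[v]$ and $\lambda[v]\cap N_j=\emptyset$. Put
$s_{j+1}=(z\cap[0,r])\cup v$. Choose $a\ge j$ above all labels of
$s_{j+1}$, and put $N_{j+1}=N_j\cup[a,g(a)]$. Then $C_{j+1}\sbst V$.

The set $x=\bigcup_js_j$ belongs to every $C_j$. Its labels avoid every
$N_j$, and every $t_j$ is $E$-safe for it.
\end{proof}

The next lemma shows that, on a long gap of $x$, the set $\Psi(x)$ can be
read from the part of $x$ that precedes the gap.

\begin{lem}\label{canon}
Let $B$ be rich, and let $G\sbst\PN$ contain every set $x$ generated by
$B$ for which $\lambda[x]$ is cofinite. Let $\Psi\colon G\to\PN$ be
continuous. There are a rich $B'=(w_i)\preceq B$ and a map
$q\colon\Fin\to\PN$ such that, for each infinite $x\in G$ generated by
$B'$, for almost all $a$, and for all $n\ge a$,
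$$x\cap[a,\max w_n]=\emptyset\ \Longrightarrow\
\Psi(x)\cap[0,n]=q(x\cap[0,a))\cap[0,n].$$
\end{lem}
\begin{proof}
For each $j$, take a union $z_j$ of blocks of $B$ with $\min z_j>j$ and
$\lambda[z_j]=[j,\infty)$. Then $s\cup z_j\in G$ for all $s\in\Fin$. By
compactness and diagonalization, there is an infinite $J\sbst\N$ such
that $q(s)=\lim_{j\in J}\Psi(s\cup z_j)$ exists for all $s\in\Fin$.

We choose $w_i$ recursively, writing $p_i=\max w_i$ and $p_{-1}=0$. Take
$j\in J$ with $j\ge\max\{i,p_{i-1}\}$ such that $\Psi(s\cup z_j)$ agrees
with $q(s)$ on $[0,i]$ for all $s\sbst[0,p_{i-1}]$. By continuity, there
is $r$, the maximum of a block of $B$ contained in $z_j$, such that for
all these $s$ and all $x\in G$,
\begin{equation}\label{decide}
x\cap[0,r]=s\cup(z_j\cap[0,r])\ \Longrightarrow\
\Psi(x)\cap[0,i]=q(s)\cap[0,i].
\end{equation}
Let $w_i$ be the union of $z_j\cap[0,r]$ and a block of $B$ of type $i$
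lying above $r$. Then $w_i$ has type $i$, so $B'=(w_i)$ is rich.

Let $x\in G$ be infinite, with $x\sm[0,m]$ a union of blocks of $B'$.
Assume that $m<a\le n$ and $x\cap[a,p_n]=\emptyset$, and put
$s=x\cap[0,a)$. The first element of $x$ above $p_n$ belongs to a block
$w_i\sbst x$ with $i>n$. Then $s\sbst[0,p_{i-1}]$ and
$x\cap[0,p_i]=s\cup w_i$. Apply \eqref{decide}.
\end{proof}

A \emph{model} will mean a countable elementary submodel of $H(\chi)$, for
a fixed large regular cardinal $\chi$, that contains $\lambda$ and
$(n_i)$. When we apply tests to a tuple, only tests of the matching length
are meant.

\begin{lem}\label{thin}
Let $M$ be a model, let $B\in M$ be rich, and let $g$ be given. Assume
that $\bx$ passes all tests in $M$. There is a rich $B'\preceq B$ such
that:
\begin{enumerate}
\item for each test $E\in M$, almost all elements of $\bigcup B'$ are
$E$-safe for $\bx$;
\item $\bigcup B'$ misses $[a,g(a)]$ for infinitely many $a$.
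\end{enumerate}
\end{lem}
\begin{proof}
List the tests in $M$ as $E^0,E^1,\dots$. Let $v(i,t)$ be the first block
of $B$ of type $i$ that lies above $t$. For each $i$, the maps
$$\bz\longmapsto\bigcup_{j\le i}\ \bigcup_{u\in v(i,t)}E^j_u(\bz)\qquad(t\in\N)$$
form a test in $M$. Choose $t$ that is safe for $\bx$ with respect to this
test, with $t>g(\max w_{i-1}+1)$ if $i>0$, and put $w_i=v(i,t)$. Then
$B'=(w_i)$ is as required.
\end{proof}

Assume now the Continuum Hypothesis. List all functions $g$ as $g_\alpha$,
for even $\alpha<\w_1$, each one uncountably often. List all continuous
maps from $G_\delta$ subsets of $\PN$ into $\PN$ as
$\Psi_\alpha\colon G_\alpha\to\PN$, for odd $\alpha<\w_1$. A tuple $\bx$
\emph{spoils} $\Psi_\alpha$ if one of its coordinates is outside
$G_\alpha$, or else $\Psi_\alpha(\bx)$ is finite.

For $\alpha<\w_1$, we construct $\preceq$-decreasing rich block sequences
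$B_\alpha$, increasing models $M_\alpha$, and finite tuples $\bx^\alpha$.
Let $B_0$ be the sequence of singletons, and take rich lower bounds at
limit stages. Choose $M_\alpha$ to contain $B_\alpha$ and all $\bx^\beta$
with $\beta<\alpha$. As there are only $\aleph_1$ tests, we can also
arrange that every test belongs to some $M_\alpha$. Call a tuple
\emph{$\alpha$-admissible} if its coordinates are generated by $B_\alpha$
and it passes all tests in $M_\alpha$.

\smallskip
\noindent\emph{Case 1: $\alpha$ is even.} By Lemmas \ref{tests}(1) and
\ref{gaps}, there is an $\alpha$-admissible set $x$ such that $\lambda[x]$
misses $[a,g_\alpha(a)]$ for infinitely many $a$. If $\alpha=2n$ is
finite, require also that $\lambda[x]\cap[0,n]=[0,n)$. Put
$\bx^\alpha=(x)$, and obtain $B_{\alpha+1}$ from Lemma \ref{thin}, with
$g=g_\alpha$.

\smallskip
\noindent\emph{Case 2: $\alpha$ is odd, and some $\alpha$-admissible tuple
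spoils $\Psi_\alpha$.} Let $\bx^\alpha$ be such a tuple, and obtain
$B_{\alpha+1}$ from Lemma \ref{thin}, with any $g$.

\smallskip
\noindent\emph{Case 3: $\alpha$ is odd, and there is no such tuple.} Every
set generated by $B_\alpha$ with a cofinite set of labels is
$\alpha$-admissible, and hence belongs to $G_\alpha$. Let $\bx^\alpha$
consist of one such set. Obtain $B_{\alpha+1}$ and $q_\alpha$ by applying
Lemma \ref{canon} to $B_\alpha$ and $\Psi_\alpha$.

\smallskip
Put $R_\alpha=\bigcup B_\alpha$. These sets decrease modulo finite sets.
In all three cases $\bx^\alpha$ is $\alpha$-admissible, and:
\begin{quote}
$(**)$ For each test $E\in M_\alpha$, almost all $t\in R_{\alpha+1}$ are
$E$-safe for $\bx^\alpha$.
\end{quote}
Let $X_{\ge\alpha}$ be the set of all coordinates of the tuples
$\bx^\beta$ with $\beta\ge\alpha$, and let $X=X_{\ge0}$.

\begin{lem}\label{concat}
Every tuple of elements of $X_{\ge\alpha}$ is $\alpha$-admissible.
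\end{lem}
\begin{proof}
Its coordinates are generated by $B_\alpha$, so only the tests need
checking. Let $\alpha\le\beta_1<\dots<\beta_r$ and
$\by=(\bx^{\beta_1},\dots,\bx^{\beta_r})$. We show by induction on $r$
that, for each test $E\in M_\alpha$, almost all $t\in R_{\beta_r+1}$ are
$E$-safe for $\by$. For $r=1$ this follows from $(**)$.

Let $r>1$. Write $\gamma=\beta_{r-1}$, $\beta=\beta_r$ and
$\by=(\bz,\bx^\beta)$. The maps $E_t(\bz,\cdot)$ form a test in $M_\beta$.
By $(**)$, $E_t(\by)\sbst L(\bx^\beta)$ for almost all
$t\in R_{\beta+1}$.

Next, take $E^*\in M_\alpha$ as in Lemma \ref{tests}(2). By the induction
hypothesis, almost all elements of $R_{\gamma+1}$ are $E^*$-safe for
$\bz$. Both $R_{\beta+1}$ and $\bigcup\bx^\beta$ are contained in
$R_{\gamma+1}$ modulo finite sets. Hence $E_t(\by)\sbst L(\bz)$ for almost
all $t\in R_{\beta+1}$. This completes the induction.

An arbitrary tuple $\bx$ from $X_{\ge\alpha}$ is obtained by selecting
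coordinates from some such $\by$. A test in $M_\alpha$, composed with this
selection, is again a test in $M_\alpha$, and $L(\by)\sbst L(\bx)$. So
$\bx$ passes all tests in $M_\alpha$.
\end{proof}

\begin{lem}
$X$ does not satisfy $\Ogp$.
\end{lem}
\begin{proof}
By Lemma \ref{concat}, $L(\bx)$ is infinite for every tuple $\bx$ from
$X$. The set added at stage $2n$ belongs to $O_m$ for all $m<n$, and not
to $O_n$. Thus the sets $O_n\cap X$ are distinct and form an open
$\w$-cover of $X$. By Case 1, its traces do not form a feeble family.
\end{proof}

\begin{lem}
$C_p(X)$ has the Reznichenko property.
\end{lem}
\begin{proof}
Suppose not. By Theorem \ref{clopen}, there is a continuous centered
$\Psi\colon X\to\PN$ such that the sets $\Psi(F)$ do not form a feeble
family. Take a dominating family $\{h_\xi:\xi<\w_1\}$ that is increasing
with respect to eventual dominance. Choose finite sets $F_\xi\sbst X$ such
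that $\Psi(F_\xi)$ misses $[a,h_\xi(a)]$ for infinitely many $a$.

Uncountably many of the $F_\xi$ form a $\Delta$-system with root $F$ and
with $|F_\xi\sm F|$ equal to a constant $k$. Since the single infinite set
$\Psi(F)$ forms a feeble family, $k\ge1$. Replace $\Psi(x)$ by
$\Psi(x)\cap\Psi(F)$. The new map is continuous and centered. As each set
$X\sm X_{\ge\beta}$ is countable, we have:
\begin{quote}
$(\dagger)$ For all $h$ and all $\beta<\w_1$, there is
$\bx\in(X_{\ge\beta})^k$ such that $\Psi(\bx)$ misses $[a,h(a)]$ for
infinitely many $a$.
\end{quote}

The map $\Psi$ extends continuously to a $G_\delta$ set containing $X$
\cite[Theorem 3.8]{Kechris}. Let $\Psi_\alpha$ be such an extension. No
tuple from $X$ spoils it, so Case 3 occurred at stage $\alpha$. Write
$B_{\alpha+1}=(w_i)$ and $q=q_\alpha$, and put
$$\cS=\{\bs\in\Fin^k: q(\bs)\text{ is finite}\}.$$
Pauses and large sets now refer to this $\cS$. Choose $f$ such that,
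whenever $\bs\in\Fin^k$ and $\bigcup\bs\sbst[0,a)$,
$$q(\bs)\sbst[0,f(a))\ \text{ if }\bs\in\cS,\qquad
q(\bs)\cap[a,f(a)]\ne\emptyset\ \text{ if }\bs\notin\cS.$$
Put $f^*(a)=\max w_{f(a)}$, so that $f^*(a)\ge f(a)$.

We claim that the set $Z$ of all $k$-tuples of sets generated by
$B_{\alpha+1}$ is large. Let a $k$-test $E$ and a function $g$ be given.
We may assume that $g\ge f^*$. Choose an even $\beta>\alpha$ with
$E\in M_\beta$ and $g_\beta=g$. By Lemma \ref{thin}(2), there is $h$ such
that every interval $[a',h(a')]$ contains an interval $[a,g(a)]$ disjoint
from $R_{\beta+1}$. Take $\bx\in(X_{\ge\beta+1})^k$ as in $(\dagger)$ for
this $h$.

By Lemma \ref{concat}, $\bx$ belongs to $Z$, passes $E$, and has infinite
coordinates. Moreover, $\bigcup\bx$ is contained in $R_{\beta+1}$ modulo a
finite set. So, for infinitely many $a$, the interval $[a,g(a)]$ is
disjoint from both $\bigcup\bx$ and $\Psi(\bx)$. For all large such $a$,
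Lemma \ref{canon} with $n=f(a)$ shows that $q(\bx\cap[0,a))$ misses
$[a,f(a)]$. Hence $\bx\cap[0,a)\in\cS$, and $\bx$ pauses on $[a,g(a)]$.
This proves the claim.

Since $Z$ is $F_\sigma$, it has a closed large subset. By Lemmas
\ref{tests}(1) and \ref{alternate}, there are $\bx^0,\bx^1\in Z$ and
$a_0<a_1<\cdots$ such that $\by=(\bx^0,\bx^1)$ passes all tests in
$M_\alpha$, and $\bx^{j\bmod2}$ pauses on $[a_j,f^*(a_{j+1})]$ for each
$j$. (The superscripts $0,1$ here are those of Lemma \ref{alternate}, and
do not refer to stages.) The tuple $\by$ is $\alpha$-admissible, and in
particular its coordinates are infinite. Since we are in Case 3, they all
belong to $G_\alpha$.

Let $j$ be large and $e=j\bmod2$. Lemma \ref{canon}, with $a=a_j$ and
$n=f(a_{j+1})$, gives
$$\Psi_\alpha(\bx^e)\cap[0,f(a_{j+1})]\sbst q(\bx^e\cap[0,a_j))\sbst[0,f(a_j)).$$
Thus $\Psi_\alpha(\by)$ misses $[f(a_j),f(a_{j+1})]$ for almost all $j$,
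and is therefore finite. So $\by$ spoils $\Psi_\alpha$, which is
impossible in Case 3.
\end{proof}

Theorem \ref{main} is now proved.

\section{Consequences and open problems}\label{cons}

It is observed in \cite{Ts} that the Reznichenko property of $C_p(X)$
allows one to split clopen $\w$-covers. For this consequence, the passage
to open covers can be made in ZFC.

\begin{cor}
If $C_p(X)$ is Reznichenko, then every open $\w$-cover of a finite power
of $X$ contains two disjoint $\w$-covers.
\end{cor}
\begin{proof}
In the notation of Section \ref{pos}, Theorem \ref{noultra} shows that
$\cF$ is not an ultrafilter. So there is $A\sbst\N$ such that $A$ and
$\N\sm A$ both meet every member of $\cF$. Take $\{U_n:n\in A\}$ and
$\{U_n:n\notin A\}$.
\end{proof}

Sakai's problem also has a positive answer in ZFC when it is posed for all
finite powers at once.

\begin{thm}\label{powers}
For a Tychonoff space $X$, the following are equivalent:
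\begin{enumerate}
\item $C_p(X^k)$ is Reznichenko for all $k$;
\item $X^k$ satisfies $\Ogp$ for all $k$.
\end{enumerate}
\end{thm}
\begin{proof}
$(2\Rightarrow1)$ This is due to Sakai \cite{Sakai03}.

$(1\Rightarrow2)$ Use the notation following Lemma \ref{reduce}. Condition
(1) is preserved when $X$ is replaced by $\pi[X]$. Assume, toward a
contradiction, that $\cF$ is not feeble. For $\bx\in X^{kl}$, put
$$v_n(\bx)=\sum_{j\ge n}2^{-j-1}u_j(\bx).$$
These functions are continuous and positive. For $l,l'\ge1$, define a
continuous map $\rho\colon X^{kl}\times X^{kl'}\to K$ by
$$\rho(\bx,\by)(n)=\min\{1,u_n(\by)/v_n(\bx)\}.$$
Let $Y$ be its image. By (1), $C_p(Y)$ is Reznichenko.

For $p\in\N$, let $C_p'$ be the closed set of all $z\in K$ with
$z(n)\in\{0,1\}$ for all $n\ge p$. The sets $\{z:z(n)=1\}$ form an
$\w$-sequence on $C_p'\cap Y$, since finitely many traces have infinite
intersection. Apply Lemma \ref{net} with $r=1$ and $D_n=\{z:z(n)=0\}$. It
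shows that the family
$$\{\sigma(\by):\by\in X^{kl'},\ \rho(\bx,\by)\in C_p'
\text{ for some }\bx\in X^{kl}\}$$
is feeble.

Every trace $\sigma(\by)$ belongs to one of these countably many families.
Indeed, take decreasing positive reals $\epsilon_n$ with
$\epsilon_n\le u_n(\by)$ for all $n\in\sigma(\by)$. Lemma \ref{small}
provides $\bx$ with $v_n(\bx)\le\epsilon_n$ for almost all $n$, and then
$\rho(\bx,\by)\in C_p'$ for some $p$. Thus $\cF$ is feeble, a
contradiction.
\end{proof}

\begin{cor}
The statement ``for each set of reals $X$, if $C_p(X)$ is Reznichenko then
so is $C_p(X^2)$'' is independent of ZFC.
\end{cor}
\begin{proof}
It follows from the filter dichotomy, by Theorems \ref{main}(1) and
\ref{powers}. Now let $X$ be as in Theorem \ref{main}(2). By Theorem
\ref{powers}, $C_p(X^k)$ is not Reznichenko for some $k$, and hence, by
projecting, for all larger $k$. So there is $i$ such that, for
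$Y=X^{2^i}$, the space $C_p(Y)$ is Reznichenko and $C_p(Y^2)$ is not. The
space $Y$ embeds in the Cantor set.
\end{proof}

For products of two different function spaces, the property fails in ZFC,
and it does so at the cardinal found in \cite{Ts}. Recall that $C_p(\NN)$
is Reznichenko \cite{Sakai06}.

\begin{thm}
There is a set of reals $X$ such that $C_p(X)$ is Reznichenko and
$C_p(X)\times C_p(\NN)$ is not. The least cardinality of such a set is
$\fb$.
\end{thm}
\begin{proof}
Identify $\NN$ with the space $P$ of infinite subsets of $\N$. The product
in question is $C_p(Y)$, where $Y$ is the topological sum of $X$ and $P$.

Assume that $|X|<\fb$. Then $X$ is zero-dimensional. Let
$\Psi\colon Y\to\PN$ be continuous and centered. For each finite
$F\sbst X$, apply Theorem \ref{clopen} to the map
$p\mapsto\Psi(p)\cap\Psi(F)$ on $P$. It shows that the sets
$\Psi(F\cup F')$, for finite $F'\sbst P$, form a feeble family. There are
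fewer than $\fb$ sets $F$, so the union of these families is feeble. Thus
$C_p(Y)$ is Reznichenko.

For the example we use, as in \cite{Ts}, Simon's theorem that some
non-feeble nonprincipal filter has a base $\{A_\alpha:\alpha<\fb\}$ (see
\cite{Blass}). Take an unbounded family $\{f_\alpha:\alpha<\fb\}$ such
that $f_\alpha(n)<f_\beta(n)$ for almost all $n$ whenever $\alpha<\beta$.
Let $x_\alpha\in P$ be the set whose $n$th element is $2f_\alpha(n)+1$ if
$n\in A_\alpha$, and $2f_\alpha(n)$ otherwise. Put
$$X=\Fin\cup\{x_\alpha:\alpha<\fb\}\sbst\PN.$$
The increasing enumerations of the sets $x_\alpha$ form an unbounded
family that is increasing with respect to eventual dominance. By a theorem
of Bartoszy\'nski and Tsaban \cite{BaTs}, all finite powers of such a set
$X$ have the Hurewicz property. Hence $C_p(X)$ is Reznichenko \cite{coc7}.

For $p\in P$, let $A(p)$ be the set of all $n$ such that the $n$th element
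of $p$ is odd. This map is continuous, and $A(x_\alpha)=A_\alpha$. Embed
$Y$ in the compact sum $\PN\sqcup\PN^2$, by placing $X$ in the first
summand and sending $p\in P$ to $(p,A(p))$. Consider the closed set
$$C=\{(x,(x,A)):x,A\sbst\N\}$$
in the square of this sum. Let $D'_m$ and $D_m$ consist of the points of
$C$ with $m\in A$ and with $m\notin A$, respectively. We have
$$C\cap Y^2=\{(x_\alpha,(x_\alpha,A_\alpha)):\alpha<\fb\},$$
so $(D'_m)$ is an $\w$-sequence on $C\cap Y^2$. If $C_p(Y)$ were
Reznichenko, Lemma \ref{net} would make $\{A_\alpha:\alpha<\fb\}$ feeble,
contrary to its choice.
\end{proof}

We have not determined the weakest hypotheses for the two parts of Theorem
\ref{main}. The construction in Section \ref{neg} treats only countably
many tests at each stage, and the argument in Section \ref{pos} needs an
ultrafilter.

\begin{prob}
Does Martin's Axiom suffice for Theorem \ref{main}(2)? Does near coherence
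of filters suffice for Theorem \ref{main}(1)?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BaTs} T. Bartoszy\'nski and B. Tsaban,
\emph{Hereditary topological diagonalizations and the Menger--Hurewicz
conjectures}, Proc. Amer. Math. Soc. \textbf{134} (2006), 605--615.

\bibitem{Blass} A. Blass,
\emph{Combinatorial cardinal characteristics of the continuum},
in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BlLa} A. Blass and C. Laflamme,
\emph{Consistency results about filters and the number of inequivalent
growth types}, J. Symbolic Logic \textbf{54} (1989), 50--56.

\bibitem{GM} F. Galvin and A. W. Miller,
\emph{$\gamma$-sets and other singular sets of real numbers},
Topology Appl. \textbf{17} (1984), 145--155.

\bibitem{Kechris} A. S. Kechris,
\emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{FunRez} Lj. D. R. Ko\v{c}inac and M. Scheepers,
\emph{Function spaces and a property of Reznichenko},
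Topology Appl. \textbf{123} (2002), 135--143.

\bibitem{coc7} Lj. D. R. Ko\v{c}inac and M. Scheepers,
\emph{Combinatorics of open covers (VII): Groupability},
Fund. Math. \textbf{179} (2003), 131--155.

\bibitem{MaTi} V. I. Malykhin and G. Tironi,
\emph{Weakly Fr\'echet--Urysohn and Pytkeev spaces},
Topology Appl. \textbf{104} (2000), 181--190.

\bibitem{Peng} Y. Peng,
\emph{Scheepers' conjecture and the Scheepers Diagram},
Trans. Amer. Math. Soc. \textbf{376} (2023), 1199--1229.

\bibitem{Sakai03} M. Sakai,
\emph{The Pytkeev property and the Reznichenko property in function
spaces}, Note Mat. \textbf{22} (2003), 43--52.

\bibitem{Sakai06} M. Sakai,
\emph{Two properties of $C_p(X)$ weaker than the Fr\'echet Urysohn
property}, Topology Appl. \textbf{153} (2006), 2795--2804.

\bibitem{SiTs} P. Simon and B. Tsaban,
\emph{On the Pytkeev property in spaces of continuous functions},
Proc. Amer. Math. Soc. \textbf{136} (2008), 1125--1135.

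\bibitem{Ts} B. Tsaban,
\emph{The minimal cardinality where the Reznichenko property fails},
Israel J. Math. \textbf{140} (2004), 367--374.

\bibitem{Zd} L. Zdomskyy,
\emph{A semifilter approach to selection principles},
Comment. Math. Univ. Carolin. \textbf{46} (2005), 525--539.

\end{thebibliography}

\end{document}
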